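\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Cos}{\mathrm{Cos}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Nor}{\mathrm{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Simple groups are connected $2$-DCI-groups]
{Finite simple groups are connected $2$-DCI-groups and connected $3$-CI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group $G$ is called a connected $m$-DCI-group if, whenever two connected Cayley digraphs $\Cay(G,S)$ and $\Cay(G,S')$ of valency at most $m$ are isomorphic, some automorphism of $G$ maps $S$ to $S'$. Connected $m$-CI-groups are defined in the same way for undirected graphs. Li conjectured in 1998 that every finite simple group is a connected $2$-DCI-group. We prove this conjecture, prove that every finite simple group is a connected $3$-CI-group, and show that neither valency can be increased. We also show that a nonabelian simple group has a connected nonnormal cubic Cayley graph if and only if it is $\Alt_{47}$ or $\Alt_{2^\ell-1}$ with $\ell\geq4$. The corresponding classifications are obtained for digraphs of valency $2$ and for tetravalent graphs that are edge-transitive but not $2$-arc-transitive.
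\end{abstract}
\maketitle

\section{Introduction}

All groups and digraphs in this paper are finite, and digraphs have neither loops nor multiple arcs. A graph is regarded as a digraph in which the reverse of each arc is an arc. We write $V(\Gamma)$ for the vertex set of a digraph $\Gamma$ and $\Aut(\Gamma)$ for its automorphism group. A digraph has \emph{valency $m$} if each vertex has exactly $m$ in-neighbors and $m$ out-neighbors. Graphs of valency $3$ and $4$ are called \emph{cubic} and \emph{tetravalent}. A graph is \emph{$2$-arc-transitive} if its automorphism group is transitive on the ordered paths of length $2$.

For a group $G$ and a subset $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(x,sx)$, with $x\in G$ and $s\in S$, as arcs. It is connected exactly when $S$ generates $G$, and is a graph exactly when $S=S^{-1}$. The right multiplications by elements of $G$ form a regular subgroup $R(G)$ of $\Aut(\Cay(G,S))$, and $\Cay(G,S)$ is called \emph{normal} if this subgroup is normal. We put $\Aut(G,S)=\{\sigma\in\Aut(G)\mid S^\sigma=S\}$. We call $\Cay(G,S)$ a \emph{CI-digraph}, or a \emph{CI-graph} in the undirected case, if $\Cay(G,S)\cong\Cay(G,S')$ holds only when $S'=S^\sigma$ for some $\sigma\in\Aut(G)$.

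The study of CI-digraphs goes back to a question of \'Ad\'am~\cite{Ad}; see \cite{LiSurvey} for a survey and \cite{Palfy} for a recent account. A group all of whose Cayley graphs are CI-graphs is solvable~\cite{LiSoluble}, so for nonabelian simple groups one has to restrict the class of digraphs. A group $G$ is a \emph{connected $m$-DCI-group} if all its connected Cayley digraphs of valency at most $m$ are CI-digraphs, and is a \emph{connected $m$-CI-group} if all its connected Cayley graphs of valency at most $m$ are CI-graphs. If $p$ is the least prime divisor of $|G|$, then $G$ is always a connected $(p-1)$-DCI-group, but need not be a connected $p$-DCI-group (see \cite{LiIII}). For a nonabelian simple group this critical valency is $2$. In 1998, Li~\cite{LiIII} conjectured that all finite simple groups are connected $2$-DCI-groups, and verified this for $\PSL_2(q)$. Our first theorem proves the conjecture and also gives the automorphism groups of the digraphs concerned.

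\begin{thm}\label{th:two}
Every finite simple group is a connected $2$-DCI-group. A nonabelian simple group $G$ has a connected nonnormal Cayley digraph $\Cay(G,S)$ of valency $2$ if and only if $G\cong\Alt_{2^\ell-1}$ with $\ell\geq4$, and every such digraph has automorphism group $\Alt_{2^\ell}\rtimes\Aut(G,S)$.
\end{thm}

The parallel problem for graphs concerns valency $3$, where most attention has been paid to normality. Xu, Fang, Wang and Xu~\cite{XFWX1,XFWX2} proved that $\Alt_{47}$ is the only nonabelian simple group with a connected nonnormal arc-transitive cubic Cayley graph. Without arc-transitivity, the vertex stabilizer can be a $2$-group of arbitrarily large order. For this case, Fang, Li, Wang and Xu~\cite{FLWX} and Zhang and Fang~\cite{ZF} proved normality outside a list of candidate groups. The list contains the groups $\Alt_{2^\ell-1}$ and most groups of Lie type in characteristic $2$. Chen, Xia and Zhou~\cite{CXZ} then constructed a nonnormal example on $\Alt_{2^\ell-1}$ for each $\ell\geq4$. We eliminate all the other candidates, and thereby also solve the isomorphism problem for these graphs (see \cite{CLL} for related work on isomorphisms).

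\begin{thm}\label{th:three}
Every finite simple group is a connected $3$-CI-group. A nonabelian simple group $G$ has a connected nonnormal cubic Cayley graph if and only if $G\cong\Alt_{47}$ or $G\cong\Alt_{2^\ell-1}$ with $\ell\geq4$.
\end{thm}

In particular, for every other nonabelian simple group $G$, a connected cubic graph $\Cay(G,S)$ has automorphism group $R(G)$ if and only if $\Aut(G,S)=1$.

For connected tetravalent edge-transitive Cayley graphs of simple groups, Fang, Li and Xu~\cite{FLX} proved normality outside a list that again contains infinite families of groups of Lie type. The $2$-arc-transitive case, in which the stabilizer has bounded order, was taken further in~\cite{DF,FWZ}, and Xia~\cite{Xia} constructed infinitely many nonnormal examples that are not arc-transitive. The next theorem settles the case of unbounded stabilizers.

\begin{thm}\label{th:four}
Let $G$ be a nonabelian simple group. Every connected tetravalent Cayley graph of $G$ that is edge-transitive but not $2$-arc-transitive is a CI-graph. The group $G$ has a nonnormal Cayley graph of this kind if and only if $G\cong\Alt_{2^\ell-1}$ with $\ell\geq3$.
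\end{thm}

Together with the theorem of Du and Feng~\cite{DF}, this has the following consequence.

\begin{cor}\label{cor:four}
Let $\Gamma$ be a connected tetravalent edge-transitive Cayley graph of a nonabelian simple group $G\not\cong\Mat_{11}$. Then $\Gamma$ is a CI-graph, and $\Gamma$ is normal unless $G$ is an alternating group.
\end{cor}

Our last result shows that the valencies in Theorems~\ref{th:two} and~\ref{th:three} are best possible.

\begin{thm}\label{th:sharp}
The group $\Mat_{11}$ is not a connected $3$-DCI-group, and $\PSL_2(q)$ is not a connected $4$-CI-group for any odd prime power $q\geq11$. Consequently, all finite simple groups are connected $m$-DCI-groups if and only if $m\leq2$, and all are connected $m$-CI-groups if and only if $m\leq3$.
\end{thm}

Our approach resembles the way Xie, Feng and Xia~\cite[Lemma~4.3]{XFX} treat valency $p$ for generalized quaternion groups of order $4p^\ell$. At that valency, coprimality no longer gives the conjugacy of regular subgroups. They instead let a vertex stabilizer act on a normal $p$-subgroup of a vertex-transitive group, and show that this action conflicts with connectivity. Their $p$-subgroup is cyclic. We need to treat the largest normal $2$-subgroup of the automorphism group, whose rank is not bounded in advance, and for a group of Lie type in characteristic $2$ a comparison of orders does not exclude a nontrivial action on it. The new ingredient is Lemma~\ref{lem:module}: in valency $2$, connectivity forces every irreducible module over $\mathbb F_2$ with a nonsolvable action to have more than twice as many elements as a vertex stabilizer. This lemma is elementary. The classification of finite simple groups enters through results that we quote, chiefly Guralnick's theorem~\cite{Gur}.

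Section~2 collects the results that we need. Theorem~\ref{th:two} is proved in Section~3, Theorems~\ref{th:three} and~\ref{th:four} in Section~4, and Theorem~\ref{th:sharp} in Section~5.

\section{Preliminaries}

Groups act on the right. For a group $X$, we write $X'$ for its derived subgroup and $\mathrm O_2(X)$ for its largest normal $2$-subgroup. Normalizers and centralizers are denoted by $\Nor_X(H)$ and $\Cen_X(H)$, and the stabilizer of a point $v$ by $X_v$. If $V$ is an $X$-module and $H\leq X$, then $\Cen_V(H)$ is the space of vectors fixed by $H$, and $[V,H]$ is the span of the vectors $u^h-u$ with $u\in V$ and $h\in H$.

A connected vertex-transitive digraph contains a directed path from any vertex to any other~\cite[Lemma~2.6.1]{GR}. Hence, in a vertex-transitive group of automorphisms of such a digraph, a nontrivial stabilizer $X_v$ acts nontrivially on the out-neighbors of $v$, and no prime divisor of $|X_v|$ exceeds the valency.

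The first two propositions are due to Babai~\cite{Babai} and Godsil~\cite{Godsil}.

\begin{pro}\label{pro:Babai}
Let $\Gamma=\Cay(G,S)$. Then $\Gamma$ is a CI-digraph if and only if the regular subgroups of $\Aut(\Gamma)$ isomorphic to $G$ form a single conjugacy class.
\end{pro}

\begin{pro}\label{pro:Godsil}
The normalizer of $R(G)$ in $\Aut(\Cay(G,S))$ is $R(G)\rtimes\Aut(G,S)$.
\end{pro}

Guralnick~\cite[Theorem~1]{Gur} listed the subgroups of prime power index in simple groups. When the index is a power of $2$, his list consists of point stabilizers in alternating groups and certain parabolic subgroups of linear groups. The latter are not nonabelian simple, which leaves the following.

\begin{pro}\label{pro:Gur}
Let $G<T$ be nonabelian simple groups with $|T:G|=2^\ell$. Then $\ell\geq3$, $T\cong\Alt_{2^\ell}$ and $G\cong\Alt_{2^\ell-1}$.
\end{pro}

We use two classical facts on alternating groups (see \cite[Chapter~2]{Wilson}).

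\begin{pro}\label{pro:alt}
Let $n\geq8$. The subgroups of index $n$ in $\Alt_n$ are the point stabilizers. A perfect central extension of $\Alt_n$ is either $\Alt_n$ or its double cover, and in the double cover both preimages of a product of two disjoint transpositions have order $4$.
\end{pro}

Part~(a) of the next proposition is from \cite{XFWX1,XFWX2}, part~(b) is from \cite{CXZ}, and part~(c) is \cite[Theorem~1.1]{DF}.

\begin{pro}\label{pro:known}
Let $G$ be a nonabelian simple group.
\begin{enumerate}[{\rm (a)}]
\item If $\Gamma$ is a connected nonnormal arc-transitive cubic Cayley graph of $G$, then $G\cong\Alt_{47}$ and $\Aut(\Gamma)\cong\Alt_{48}$. Such graphs exist.
\item If $G\cong\Alt_{2^\ell-1}$ with $\ell\geq4$, then $G$ has a connected nonnormal cubic Cayley graph.
\item If $\Gamma$ is a connected nonnormal tetravalent $2$-arc-transitive Cayley graph of $G$, then $\Aut(\Gamma)$ has a normal subgroup $T\geq R(G)$ such that $(G,T)$ is $(\Mat_{11},\Mat_{12})$, or is $(\Alt_{n-1},\Alt_n)$ with $n\in\{24,36,72,144,432,11664\}$.
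\end{enumerate}
\end{pro}

The following statement is contained in \cite[Lemma~2.9(b)]{XFX}.

\begin{pro}\label{pro:quotient}
Let $X$ be a vertex-transitive group of automorphisms of a connected digraph such that $X_v$ is primitive on the out-neighbors of $v$. Let $N$ be a normal subgroup of $X$ with at least two orbits. Then either $N$ is semiregular, or $X$ induces a cyclic group on the set of $N$-orbits.
\end{pro}

Let $H$ be a core-free subgroup of a group $X$, and let $g\in X\setminus H$. The \emph{coset digraph} $\Cos(X,H,g)$ has the right cosets of $H$ as vertices and the pairs $(Hx,Hdx)$, with $x\in X$ and $d\in HgH$, as arcs. The group $X$ acts on it faithfully, and transitively on both vertices and arcs. The valency is $|H:H\cap H^g|$. The digraph is connected if and only if $\langle H,g\rangle=X$, and is a graph if $g^2=1$. A subgroup $G$ with $X=HG$ and $H\cap G=1$ is regular on the vertices, so the digraph is then a Cayley digraph of $G$.

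The next lemma derives the CI property from the structure of the automorphism group.

\begin{lem}\label{lem:CI}
Let $\Gamma=\Cay(G,S)$ be connected, where $G$ is a nonabelian simple group and $|S|\leq4$. Suppose that $A=\Aut(\Gamma)$ has a normal subgroup $T\geq R(G)$ such that either $T=R(G)$, or $T\cong\Alt_n$ and $G\cong\Alt_{n-1}$ with $n\geq8$. Then $A=T\rtimes\Aut(G,S)$, and $\Gamma$ is a CI-digraph.
\end{lem}

\begin{proof}
The subgroups of $T$ isomorphic to $G$ are conjugate and self-normalizing in $T$. This is trivial if $T=R(G)$, and follows from Proposition~\ref{pro:alt} otherwise. The Frattini argument and Proposition~\ref{pro:Godsil} give $A=T\Nor_A(R(G))=T\Aut(G,S)$. Moreover, $T\cap\Aut(G,S)\leq\Nor_T(R(G))\cap A_1=R(G)\cap A_1=1$.

Since $S$ generates $G$, the group $\Aut(G,S)$ is faithful on $S$, and so $A/T$ is solvable. Thus every subgroup of $A$ isomorphic to $G$ lies in $T$ and is conjugate to $R(G)$. Proposition~\ref{pro:Babai} now applies.
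\end{proof}

The following description of stabilizers in valency $2$ is well known; much more is proved in \cite{MN}. We include a proof of the part that we need.

\begin{lem}\label{lem:shift}
Let $\Sigma$ be a connected digraph of valency $2$, and let $X\leq\Aut(\Sigma)$ be vertex-transitive. Then $|X_v|=2^s$ for some $s\geq0$. If $s\geq1$, then $X$ has an element $g$ and involutions $x_i$ $(i\in\mathbb Z)$ such that $x_i^g=x_{i+1}$ for all $i$, $X=\langle x_1,g\rangle$, and
\begin{equation}\label{eq:orders}
|\langle x_i,x_{i+1},\ldots,x_j\rangle|=2^{j-i+1}\quad\text{whenever } 0\leq j-i\leq s-1.
\end{equation}
\end{lem}

\begin{proof}
By a $k$-walk we mean a sequence $(u_0,\ldots,u_k)$ in which each $(u_{i-1},u_i)$ is an arc. There are $2^k|V(\Sigma)|$ of them, so there is a largest $s\geq0$ such that $X$ is transitive on the $s$-walks. An element of $X$ fixing an $s$-walk $(u_0,\ldots,u_s)$ cannot interchange the two out-neighbors of $u_s$, by the maximality of $s$. It therefore fixes both $s$-walks of the form $(u_1,\ldots,u_{s+1})$. By induction it fixes every vertex reachable from $u_s$, and so is trivial. Hence $X$ is regular on the $s$-walks, and the stabilizer of a $k$-walk has order $2^{s-k}$ for $0\leq k\leq s$.

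Assume that $s\geq1$. Choose $v_0\in V(\Sigma)$ and $g\in X$ such that $(v_0,v_0^g)$ is an arc, and put $v_i=v_0^{g^i}$ for $i\in\mathbb Z$. Let $x_i$ be the unique nontrivial element of $X$ fixing the $(s-1)$-walk $(v_{i-s},\ldots,v_{i-1})$. Then $x_i$ is an involution, $x_i^g=x_{i+1}$, and $x_i$ moves $v_i$.

Let $1\leq k\leq s$. The group $\langle x_1,\ldots,x_k\rangle$ fixes the $(s-k)$-walk $(v_{k-s},\ldots,v_0)$, so its order is at most $2^k$. For $1\leq i<k$, the vertex $v_i$ is fixed by $x_{i+1},\ldots,x_k$ and moved by $x_i$, so $x_i\notin\langle x_{i+1},\ldots,x_k\rangle$. Thus the order is exactly $2^k$, and conjugation by powers of $g$ gives~\eqref{eq:orders}.

In particular, $Y=\langle x_1,g\rangle$ contains $\langle x_1,\ldots,x_s\rangle=X_{v_0}$. The $Y$-orbit of $v_0$ contains both out-neighbors $v_1$ and $v_1^{x_1}$ of $v_0$, and so it is closed under taking out-neighbors. Hence $Y$ is transitive, and $Y=X$.
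\end{proof}

\section{Proof of Theorem~\ref{th:two}}

We begin with the lemma on which Theorems~\ref{th:two}--\ref{th:four} rest.

\begin{lem}\label{lem:module}
Let $\Sigma$ be a connected digraph of valency $2$, and let $X\leq\Aut(\Sigma)$ be vertex-transitive with $|X_v|=2^s$, where $s\geq2$. If $V$ is an irreducible $\mathbb F_2X$-module with $\dim V\leq s+1$, then $X$ induces a cyclic group on $V$.
\end{lem}

\begin{proof}
Take $g$ and $x_i$ as in Lemma~\ref{lem:shift}. Since $X=\langle x_1,g\rangle$, it is enough to show that $x_1$ acts trivially on $V$. Suppose that it does not.

For $1\leq k\leq s$, put $H_k=\langle x_1,\ldots,x_k\rangle$ and $C_k=\Cen_V(H_k)$. Then $C_k\neq V$ by our assumption, and $C_k\neq0$ because $H_k$ is a $2$-group. Suppose that $C_k=C_{k+1}$ for some $k<s$. Then $C_k$ is fixed pointwise by $\langle x_2,\ldots,x_{k+1}\rangle=H_k^g$. Hence $C_k\subseteq C_k^g$, and so $C_k=C_k^g$. Thus $C_k$ is invariant under both $g$ and $x_1$, contrary to the irreducibility of $V$. It follows that
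\[
V\supsetneq C_1\supsetneq C_2\supsetneq\cdots\supsetneq C_s\supsetneq0.
\]
As $\dim V\leq s+1$, we obtain
\begin{equation}\label{eq:fix}
\dim V=s+1\quad\text{and}\quad\dim\Cen_V(H_k)=s+1-k\quad\text{for }1\leq k\leq s.
\end{equation}
The dual module $V^*$ is also irreducible, and $x_1$ acts nontrivially on it, so~\eqref{eq:fix} holds for $V^*$ as well. Since $\Cen_{V^*}(H_k)$ is the annihilator of $[V,H_k]$, this means that
\begin{equation}\label{eq:comm}
\dim[V,H_k]=k\quad\text{for }1\leq k\leq s.
\end{equation}

By~\eqref{eq:comm} with $k=1$, each space $[V,\langle x_i\rangle]$ is spanned by a single nonzero vector $e_i$. Then $[V,\langle x_i,\ldots,x_j\rangle]=\langle e_i,\ldots,e_j\rangle$ for $i\leq j$. By~\eqref{eq:comm} with $k=s$, the vectors $e_1,\ldots,e_s$ are linearly independent.

We claim that $x_j$ fixes $e_i$ for all $i,j\in\{1,\ldots,s\}$. For $i=j$, this holds because $x_j$ preserves $\langle e_j\rangle=\{0,e_j\}$. Let $i<j$. By~\eqref{eq:orders}, the group $\langle x_i,\ldots,x_{j-1}\rangle$ has index $2$ in $\langle x_i,\ldots,x_j\rangle$, and so is normalized by $x_j$. Therefore $x_j$ preserves $\langle e_i,\ldots,e_{j-1}\rangle$, and
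\[
e_i^{x_j}-e_i\in\langle e_i,\ldots,e_{j-1}\rangle\cap\langle e_j\rangle=0.
\]
For $i>j$, the same argument applies to the subgroup $\langle x_{j+1},\ldots,x_i\rangle$ of index $2$ in $\langle x_j,\ldots,x_i\rangle$. This proves the claim.

The claim gives $\dim\Cen_V(H_s)\geq s\geq2$, whereas $\dim\Cen_V(H_s)=1$ by~\eqref{eq:fix}. This contradiction proves the lemma.
\end{proof}

We apply Lemma~\ref{lem:module} to the chief factors inside $\mathrm O_2(X)$. In the next lemma the simple group need not be transitive; this extra freedom is used for tetravalent graphs. The covering group argument at the end of the proof is a standard one (compare \cite[Section~3]{DF}).

\begin{lem}\label{lem:normal}
Let $\Sigma$ be a connected digraph of valency $2$, and let $X\leq\Aut(\Sigma)$ be vertex-transitive. Let $G$ be a nonabelian simple subgroup of $X$ such that $|X:G|$ divides $2|X_v|$. Then $X$ has a characteristic subgroup $T\geq G$ such that one of the following holds:
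\begin{enumerate}[{\rm (a)}]
\item $T=G$;
\item $T\cong\Alt_{2^\ell}$ and $G\cong\Alt_{2^\ell-1}$ with $\ell\geq3$.
\end{enumerate}
If $G$ is regular on $V(\Sigma)$, then $\ell\geq4$ in case~{\rm(b)}.
\end{lem}

\begin{proof}
Write $|X_v|=2^s$ and $O=\mathrm O_2(X)$. We first show that $G$ centralizes $O$. Since $G\cap O=1$, the order of $O$ divides $|X:G|$, and so $|O|\leq2^{s+1}$. Each chief factor $V$ of $X$ within $O$ is therefore an irreducible $\mathbb F_2X$-module of dimension at most $s+1$. If $s\leq1$, then $\GL(V)$ is solvable. If $s\geq2$, then $X$ induces a cyclic group on $V$ by Lemma~\ref{lem:module}. In both cases $G$ acts trivially on $V$. By coprime action, every element of odd order in $G$ centralizes $O$. These elements generate $G$, and hence $G\leq\Cen_X(O)$.

Use bars for images in $X/O$, and let $\overline M=M/O$ be a minimal normal subgroup of $\overline X$. The index $|\overline X:\overline G|$ is a power of $2$, while $\overline M$ is not a $2$-group. Hence $\overline M\cap\overline G\neq1$, and so $\overline G\leq\overline M$. Thus $\overline M\cong L^k$ for some nonabelian simple group $L$. The projection of $\overline G$ to some factor is injective, so $|G|$ divides $|L|$. It follows that $|L|^{k-1}$ divides the $2$-power $|\overline M:\overline G|$, which forces $k=1$. By Proposition~\ref{pro:Gur}, either $\overline M=\overline G$, or $\overline M\cong\Alt_{2^\ell}$ and $G\cong\Alt_{2^\ell-1}$ with $\ell\geq3$.

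Let $C=\Cen_M(O)$. Then $G\leq C\unlhd X$, and so $\overline C=\overline M$ by the simplicity of $\overline M$. As $C\cap O$ is central in $C$, the group $T=C'$ is a perfect central extension of $\overline M$ with kernel $T\cap O$. Also $G\leq T\unlhd X$. If $\overline M=\overline G$, then $T=G\times(T\cap O)$, and $T=G$ because $T$ is perfect. Suppose that $\overline M\cong\Alt_{2^\ell}$. By Proposition~\ref{pro:alt}, $G$ maps isomorphically onto a point stabilizer of $\overline M$. Hence some product of two disjoint transpositions has a preimage of order $2$ in $T$, and the same proposition gives $T\cong\Alt_{2^\ell}$. In both cases $X/T$ is a $2$-group, so $T$ is the last term of the derived series of $X$ and is characteristic.

Finally, suppose that $G$ is regular and that (b) holds with $\ell=3$. Then $T\cong\Alt_8\cong\GL_4(2)$ is vertex-transitive on $\Sigma$ with $|T_v|=2^3$. The natural module of dimension $4$ contradicts Lemma~\ref{lem:module} applied to $T$.
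\end{proof}

The following passage from cubic graphs to digraphs supplies the examples for Theorem~\ref{th:two}. It is also the reduction needed for Theorem~\ref{th:three}.

\begin{lem}\label{lem:cubic}
Let $\Gamma=\Cay(G,S)$ be a connected cubic Cayley graph of a nonabelian simple group $G$. If $\Gamma$ is neither normal nor arc-transitive, then $G$ has a connected Cayley digraph $\Sigma$ of valency $2$ with $\Aut(\Gamma)\leq\Aut(\Sigma)$.
\end{lem}

\begin{proof}
Let $A=\Aut(\Gamma)$. The stabilizer $A_1$ is nontrivial, so it acts nontrivially but intransitively on $S$. We may write $S=\{a,b,c\}$, where $\{a\}$ and $\{b,c\}$ are the $A_1$-orbits. For each vertex $u$, the only neighbor of $u$ fixed by $A_u$ is then $au$. Hence the map $u\mapsto au$ commutes with $A$. As $A_1=A_a$, the neighbor $1$ of $a$ is fixed by $A_a$, which gives $a^2=1$. Consequently $\{b,c\}$ is closed under inversion.

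Let $\Sigma=\Cay(G,\{ba,ca\})$. The out-neighbors of $u$ in $\Sigma$ are the neighbors of $au$ in $\Gamma$ other than $u$, so $A\leq\Aut(\Sigma)$. Put $L=\langle ba,ca\rangle$. For $d\in\{b,c\}$ we have $(da)^a=(d^{-1}a)^{-1}\in L$. Thus $L$ is a nontrivial normal subgroup of $\langle L,a\rangle=G$. Therefore $L=G$, and $\Sigma$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:two}]
Let $G$ be a simple group, let $\Gamma=\Cay(G,S)$ be connected with $|S|\leq2$, and let $A=\Aut(\Gamma)$. If $G$ has prime order, then $R(G)$ is a Sylow subgroup of $A$, and $\Gamma$ is a CI-digraph by Proposition~\ref{pro:Babai}.

Let $G$ be nonabelian, so that $|S|=2$. Since $|A:R(G)|=|A_1|$, Lemma~\ref{lem:normal} applies to $R(G)\leq A$. It shows that either $\Gamma$ is normal, or $G\cong\Alt_{2^\ell-1}$ with $\ell\geq4$ and $A$ has a normal subgroup $\Alt_{2^\ell}$ containing $R(G)$. By Lemma~\ref{lem:CI}, $\Gamma$ is a CI-digraph in both cases, and $A\cong\Alt_{2^\ell}\rtimes\Aut(G,S)$ in the second.

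Conversely, let $G=\Alt_{2^\ell-1}$ with $\ell\geq4$. By Proposition~\ref{pro:known}(b), $G$ has a connected nonnormal cubic Cayley graph, and by Proposition~\ref{pro:known}(a) this graph is not arc-transitive. The digraph obtained from it by Lemma~\ref{lem:cubic} is a connected nonnormal Cayley digraph of $G$ of valency $2$.
\end{proof}

\section{Proofs of Theorems~\ref{th:three} and~\ref{th:four}}

Two further lemmas are needed for tetravalent graphs. The first reduces them to digraphs of valency $2$.

\begin{lem}\label{lem:four}
Let $\Gamma$ be a connected tetravalent Cayley graph of a nonabelian simple group $G$, and suppose that $\Gamma$ is edge-transitive but not $2$-arc-transitive. Then either $\Gamma$ is normal, or $G\cong\Alt_{2^\ell-1}$ with $\ell\geq3$ and $\Aut(\Gamma)$ has a normal subgroup $\Alt_{2^\ell}$ containing $R(G)$.
\end{lem}

\begin{proof}
Let $A=\Aut(\Gamma)$. If $\Gamma$ is not arc-transitive, then an orbit of $A$ on arcs contains exactly one of the two arcs of each edge. This orbit is the arc set of a connected $A$-invariant digraph of valency $2$, and Lemma~\ref{lem:normal} with $X=A$ gives the result.

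Now let $\Gamma$ be arc-transitive, and write $\Gamma(v)$ for the neighborhood of $v$. The group induced by $A_v$ on $\Gamma(v)$ is transitive but not $2$-transitive, so it preserves a partition of $\Gamma(v)$ into two pairs. Choose such a partition at one vertex, and transport it to all other vertices by $A$. Define a digraph $\Delta$ whose vertices are the pairs $(v,B)$, where $v\in V(\Gamma)$ and $B$ is a part of the partition of $\Gamma(v)$. There is an arc from $(v,B)$ to $(w,D)$ exactly when $w\in B$ and $v\notin D$. The group $A$ acts on $\Delta$ vertex-transitively, and $|A_v:A_{(v,B)}|=2$.

The vertex $(v,B)$ has one out-neighbor with first coordinate $w$ for each $w\in B$, and one in-neighbor with first coordinate $u$ for each $u\in\Gamma(v)\setminus B$. Hence $\Delta$ has valency $2$. Since $\Gamma$ is connected, it also follows that every component of $\Delta$ projects onto $V(\Gamma)$. In particular, $\Delta$ has at most two components.

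Let $\Sigma$ be the component containing $(v,B)$, and let $X$ be its setwise stabilizer in $A$. Then $|A:X|\leq2$, so $R(G)\leq X\unlhd A$. The group $X$ is transitive on $V(\Sigma)$, and it is faithful because $V(\Sigma)$ projects onto $V(\Gamma)$. Furthermore, $|X:R(G)|$ divides
\[
|A:R(G)|=|A_v|=2|A_{(v,B)}|=2|X_{(v,B)}|.
\]
Thus Lemma~\ref{lem:normal} applies. The subgroup $T$ that it provides is characteristic in $X$, and hence normal in $A$.
\end{proof}

The second lemma shows that $\Alt_7$, which is absent from Theorems~\ref{th:two} and~\ref{th:three}, does occur in valency $4$.

\begin{lem}\label{lem:A7}
The group $\Alt_7$ has a connected nonnormal tetravalent arc-transitive Cayley graph.
\end{lem}

\begin{proof}
Let $\Sy_8$ act on $\mathbb Z_8$. Let $H$ be the dihedral group of order $16$ formed by the maps $i\mapsto\pm i+c$, and consider its elements
\[
\rho\colon i\mapsto i+1,\qquad y\colon i\mapsto i+4,\qquad z\colon i\mapsto1-i.
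\]
The involution $g=(1\,4)(2\,3)$ satisfies $y^g=(0\,1)(4\,5)(3\,6)(2\,7)=z$. Hence $H\cap H^g$ contains the group $\langle y,z\rangle$ of order $4$. Every subgroup of $H$ properly containing $\langle y,z\rangle$ is dihedral with center $\langle y\rangle$. Since $g$ normalizes $H\cap H^g$ but does not centralize $y$, we get $H\cap H^g=\langle y,z\rangle$.

The nontrivial block systems of $\langle\rho\rangle$ are given by the cosets of $2\mathbb Z_8$ and of $4\mathbb Z_8$. Neither is preserved by $g$, which maps $\{0,4\}$ to $\{0,1\}$. Thus $\langle H,g\rangle$ is primitive. It contains $g^{\rho^3}=(4\,7)(5\,6)$, and hence the $3$-cycle $(gg^{\rho^3})^2$. As $\rho$ is odd, Jordan's theorem gives $\langle H,g\rangle=\Sy_8$. Therefore $\Gamma=\Cos(\Sy_8,H,g)$ is a connected tetravalent arc-transitive graph.

Let $G\cong\Alt_7$ be the stabilizer of $0$ in $\Alt_8$. The only nontrivial element of $H$ fixing $0$ is the odd permutation $(1\,7)(2\,6)(3\,5)$, so $G\cap H=1$. Since $|G||H|=|\Sy_8|$, the graph $\Gamma$ is a Cayley graph of $G$. It is nonnormal because $G$ is not normal in $\Sy_8$.
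\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Groups of prime order are dealt with as in the proof of Theorem~\ref{th:two}. A nonabelian simple group $G$ is neither cyclic nor dihedral, so it has no connected Cayley graph of valency at most $2$. Let $\Gamma$ be a connected cubic Cayley graph of $G$, and let $A=\Aut(\Gamma)$.

If $\Gamma$ is nonnormal and arc-transitive, then $G\cong\Alt_{47}$ and $A\cong\Alt_{48}$ by Proposition~\ref{pro:known}(a). If $\Gamma$ is nonnormal and not arc-transitive, we apply Lemma~\ref{lem:normal} to the action of $A$ on the digraph of Lemma~\ref{lem:cubic}. This shows that $G\cong\Alt_{2^\ell-1}$ with $\ell\geq4$, and that $A$ has a normal subgroup $\Alt_{2^\ell}$ containing $R(G)$. In these two cases, and also when $\Gamma$ is normal, $\Gamma$ is a CI-graph by Lemma~\ref{lem:CI}. Nonnormal graphs exist for all the groups listed, by Proposition~\ref{pro:known}(a) and~(b).
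\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:four} and Corollary~\ref{cor:four}]
The CI property in Theorem~\ref{th:four} and the necessity of the condition on $G$ follow from Lemmas~\ref{lem:four} and~\ref{lem:CI}. Adding Proposition~\ref{pro:known}(c) to these two lemmas gives Corollary~\ref{cor:four}.

It remains to find a connected nonnormal tetravalent edge-transitive Cayley graph of $G=\Alt_{2^\ell-1}$ for each $\ell\geq3$. By Proposition~\ref{pro:known}(c), such a graph cannot be $2$-arc-transitive. For $\ell=3$ we use Lemma~\ref{lem:A7}. For $\ell\geq4$, Theorem~\ref{th:two} provides a connected nonnormal digraph $\Sigma=\Cay(G,S)$ of valency $2$. Its vertex stabilizer is nontrivial, so $\Sigma$ is arc-transitive. If $S\cap S^{-1}$ were nonempty, then arc-transitivity would give $S=S^{-1}$, and $G$ would be cyclic or dihedral. Hence $\Cay(G,S\cup S^{-1})$ is a connected tetravalent graph. It admits $\Aut(\Sigma)$, and so is edge-transitive and nonnormal.
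\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}

The digraph of valency $3$ is built from the two conjugacy classes of subgroups $\Mat_{11}$ in $\Mat_{12}$. We take the following facts from the Atlas~\cite{Atlas}.

\begin{pro}\label{pro:M12}
Let $T=\Mat_{12}$.
\begin{enumerate}[{\rm (a)}]
\item $T$ has two conjugacy classes of subgroups $\Mat_{11}$, giving two transitive actions of degree $12$. In both actions, involutions of class $2A$ fix no point, and elements of order $3$ fix $0$ or $3$ points.
\item An involution $z$ of class $2A$ has centralizer $\langle z\rangle\times\Sy_5$.
\item $T$ has a subgroup $K\cong\mathbb Z_2^2$ whose involutions lie in $2A$, such that $\Nor_T(K)\cong\Alt_4\times\Sy_3$ and $\Nor_{\Aut(T)}(K)\cong\Sy_4\times\Sy_3$.
\item A maximal subgroup of $T$ either stabilizes a set of one, two or three points in one of the actions in {\rm(a)}, or is isomorphic to one of
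\[
\PSL_2(11),\quad\mathbb Z_2\times\Sy_5,\quad2^{1+4}.\Sy_3,\quad\mathbb Z_4^2\rtimes\mathrm D_{12},\quad\Alt_4\times\Sy_3.
\]
\end{enumerate}
\end{pro}

\begin{lem}\label{lem:M11}
The group $\Mat_{11}$ has a connected Cayley digraph of valency $3$ that is not a CI-digraph.
\end{lem}

\begin{proof}
Let $T$ and $K$ be as in Proposition~\ref{pro:M12}. In both normalizers in part~(c), $K$ is the normal four-group of the first factor. Hence
\begin{equation}\label{eq:cent}
\Cen_{\Aut(T)}(K)=\Cen_T(K)\cong K\times\Sy_3.
\end{equation}
Take an involution $z\in K$. Then $K=\langle z,t\rangle$ for an involution $t$ in the factor $\Sy_5$ of $\Cen_T(z)$, and $t$ is a transposition because $|\Cen_T(K)|=24$. Choose a subgroup $\Sy_3$ of $\Sy_5$ containing $t$, and put $H=\langle z\rangle\times\Sy_3$. Then $H$ has center $\langle z\rangle$, and $K$ is a nonnormal Sylow $2$-subgroup of $H$.

Consider either action of degree $12$. The involutions of $H$ lie in $2A$ and fix no point. An element of order $3$ in $H$ commutes with $z$, so it fixes an even number of points, and hence none. Thus $H$ is regular in both actions. In other words, if $G_1$ and $G_2$ are nonconjugate subgroups $\Mat_{11}$ of $T$, then $T=HG_i$ and $H\cap G_i=1$ for $i=1,2$.

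Let $g\in\Nor_T(K)\cong\Alt_4\times\Sy_3$ be the product of an element of order $3$ in the first factor and an involution in the second. Then $g$ has order $6$, $K=\langle z,z^g\rangle$, and $[K,g]=K$. The groups $H$ and $H^g$ contain $K$ and have different centers, so $H\cap H^g=K$. Hence $\Gamma=\Cos(T,H,g)$ has valency $3$, and both $G_1$ and $G_2$ are regular on $V(\Gamma)$. Let $A=\Aut(\Gamma)$.

\smallskip
\noindent{\bf Claim 1:} $\Gamma$ is connected.

\smallskip
Suppose that $\langle H,g\rangle$ lies in a maximal subgroup $M$ of $T$. Since $H$ is transitive in both actions, $M$ is one of the five groups displayed in Proposition~\ref{pro:M12}(d). Note that $K=[K,g]\leq M'$. If $M\cong\PSL_2(11)$, then $g\in\Nor_M(K)\cong\Alt_4$, which has no element of order $6$. If $M\cong\mathbb Z_2\times\Sy_5$, then $z\in M'\cong\Alt_5$, so $\Cen_M(z)$ has order $16$ and cannot contain $H$. In the other three cases, $M$ has a normal $2$-subgroup $Q$ such that $(M/Q)'$ has order $3$. Then $K\leq Q$, and $K=H\cap Q$ is normal in $H$, a contradiction. Therefore $\langle H,g\rangle=T$.

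\smallskip
\noindent{\bf Claim 2:} $T$ is normal in $A$.

\smallskip
By Claim~1, $|A:G_1|=|A_v|$ has no prime divisor other than $2$ and $3$. Let $N$ be the largest solvable normal subgroup of $A$. Then $N\cap G_1=1$, so $N$ is a $\{2,3\}$-group. It is intransitive, since $|V(\Gamma)|=2^4\cdot3^2\cdot5\cdot11$. The simple group $T$ permutes the $N$-orbits transitively, and $A_v$ is primitive on the three out-neighbors of $v$. Hence $N$ is semiregular by Proposition~\ref{pro:quotient}, and $|N|$ divides $2^4\cdot3^2$. As $11$ divides neither $|\GL_4(2)|$ nor $|\GL_2(3)|$, an element of order $11$ in $T$ acts trivially on each chief factor of $A$ within $N$, and so centralizes $N$. Such elements generate $T$, which gives $NT=N\times T$.

Let $L/N$ be a minimal normal subgroup of $A/N$. It is nonsolvable, so it is not a $\{2,3\}$-group. It therefore meets $TN/N$ nontrivially, and hence contains $TN/N$. Since $11^2$ does not divide $|A|$, the group $L/N$ is simple, and its prime divisors are $2$, $3$, $5$ and $11$. The simple groups with exactly these prime divisors are $\PSL_2(11)$, $\Mat_{11}$, $\Mat_{12}$ and $\PSU_5(2)$ (see \cite[Table~1]{Zav}). The only maximal subgroups of $\PSU_5(2)$ of order divisible by $11$ are isomorphic to $\PSL_2(11)$~\cite{Atlas}, so $\PSU_5(2)$ does not contain $\Mat_{12}$. Thus $L=N\times T$. Now $T$ is characteristic in $L$, and the claim follows.

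\smallskip
Let $v=H$ and $w=Hg$, so that $(v,w)$ is an arc of $\Gamma$. As $T$ is arc-transitive, $A=TA_{vw}$. By Claim~2, each element of $A_{vw}$ normalizes $T_v=H$ and $T_w=H^g$. It therefore centralizes $z$ and $z^g$, and hence $K$. By~\eqref{eq:cent}, it induces an inner automorphism of $T$. Consequently all of $A$ induces inner automorphisms of $T$, and $G_1$ and $G_2$ are not conjugate in $A$. By Proposition~\ref{pro:Babai}, $\Gamma$ is not a CI-digraph of $\Mat_{11}$.
\end{proof}

In valency $4$ we give the isomorphism explicitly. It resembles the map in the proof of \cite[Lemma~3.1]{XFX}, which is the identity on one half of the group and a left multiplication on the other half.

\begin{lem}\label{lem:switch}
Let $G$ be generated by involutions $a$, $b$ and $t$ such that $bt=tb$, $b\notin\langle a,t\rangle$, and $at$ has even order at least $4$. Then $G$ is not a connected $4$-CI-group.
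\end{lem}

\begin{proof}
Put
\[
S=\{a,\,tat,\,b,\,bt\}\quad\text{and}\quad S'=\{at,\,ta,\,b,\,bt\}.
\]
Both are inverse-closed generating sets of size $4$ that do not contain $1$. All elements of $S$ are involutions, while $at$ is not. So no automorphism of $G$ maps $S$ to $S'$, and it suffices to prove that $\Cay(G,S)\cong\Cay(G,S')$.

Let $L=\langle a,t\rangle$. Since $at$ has even order, there is a homomorphism $\psi\colon L\to\mathbb Z_2$ with $\psi(a)=1$ and $\psi(t)=0$. Fix a right transversal of $L$ in $G$ containing $1$, and set $\psi(hr)=\psi(h)$ for $h\in L$ and $r$ in the transversal. Then $\psi(hx)=\psi(h)+\psi(x)$ for all $h\in L$ and $x\in G$. Define
\[
\varphi(x)=t^{\psi(x)}x\qquad(x\in G).
\]
As $\psi(tx)=\psi(x)$, the map $\varphi$ is its own inverse. For $x\in G$ and $d\in S$ we have
\[
\varphi(dx)\varphi(x)^{-1}=t^{\psi(dx)}\,d\,t^{\psi(x)}.
\]
If $d\in\{b,bt\}$, this element lies in $\{b,bt\}$. If $d\in\{a,tat\}$, then $\psi(dx)=\psi(x)+1$, so this element is $td$ or $dt$, and lies in $\{at,ta\}$. Thus the bijection $\varphi$ maps arcs of $\Cay(G,S)$ to arcs of $\Cay(G,S')$. The two graphs have equally many arcs, so $\varphi$ is an isomorphism.
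\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
The assertion on $\Mat_{11}$ is Lemma~\ref{lem:M11}. Let $G=\PSL_2(q)$ with $q\geq11$ odd, and let $\varepsilon=\pm1$ satisfy $q\equiv\varepsilon\pmod4$. By Dickson's description of the subgroups of $G$ (see \cite[II.8]{Huppert}), the centralizer of every involution is a maximal subgroup and is dihedral of order $q-\varepsilon$. Let $L$ be such a centralizer, and write $L=\langle a,t\rangle$ with involutions $a$ and $t$. The order $(q-\varepsilon)/2$ of $at$ is even and at least $6$. Since $t$ is not central in $L$, the group $\Cen_G(t)$ is different from $L$. It has the same order as $L$ and is generated by involutions, so it contains an involution $b\notin L$. The maximality of $L$ gives $G=\langle a,b,t\rangle$, and by Lemma~\ref{lem:switch}, $G$ is not a connected $4$-CI-group.

The last assertion of the theorem follows from these examples together with Theorems~\ref{th:two} and~\ref{th:three}.
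\end{proof}

\end{document}
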